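\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bx}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title[A polynomial entropy gap]{A polynomial entropy gap for mapping class groups of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\N_g$ be the closed non-orientable surface of genus $g\geq 4$. Khan showed that its mapping class group acts statistically convex-cocompactly on a retract of Teichm\"uller space with a modified metric, and asked whether this holds for the Teichm\"uller metric itself. We prove that it does, and estimate both entropies involved. The growth rate of excursions into the $\eps$-thin part tends to exactly $3g-7$ as $\eps\to0$. The growth rate of the orbit is at least $3g-7+c/g^2$ for odd $g$ and $3g-7+c/g^3$ for even $g$, where $c>0$ is an absolute constant. A gap of the same order holds for the path metric on every invariant subspace containing a large enough thick part. The main tool is an exchange of Dehn twists that produces new mapping classes with no multiplicative loss in length, combined with Aggarwal's asymptotics for Masur--Veech volumes.
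\end{abstract}

\maketitle

\section{Introduction}

The mapping class group $\Gamma=\MCG(\N_g)$ acts on the Teichm\"uller space $\T=\T(\N_g)$, which has dimension $\Delta=3g-6$. In several respects this action resembles that of a geometrically finite Fuchsian group of the second kind.
\begin{enumerate}[(i)]
\item The quotient has infinite volume, but the subset $\T^-_\eps$ on which every one-sided curve has length at least $\eps$ has finite covolume \cite{Gen}.
\item The limit set is a null subset of the Thurston boundary \cite{EGPS,KhanLimit}.
\item The number of simple closed geodesics of length at most $L$ is $o(L^{\Delta})$ \cite{Gen}.
\end{enumerate}

A property that can stand in for geometric finiteness here is Yang's \emph{statistical convex-cocompactness} \cite{Yang}. Let $\T_{\geq\eps}$ be the set of surfaces with no closed geodesic shorter than $\eps$. By a \emph{subspace} we mean a closed, $\Gamma$-invariant, rectifiably connected set $X\subset\T$ containing a basepoint $p$. It carries the path metric $d_X$ induced by the Teichm\"uller metric $d$. The growth rate of $A\subset\Gamma$ is
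\[
\limsup_{R\to\infty}\frac1R\log\#\{\varphi\in A: d_X(p,\varphi p)\leq R\},
\]
and $h(X)$ is the growth rate of $\Gamma$. An element $\varphi$ is \emph{$(\eps,s)$-concave} if some $d_X$-geodesic from the $s$-ball about $p$ to the $s$-ball about $\varphi p$ misses $\T_{\geq\eps}$. Let $h_c(X,\eps)$ be the supremum over $s$ of the growth rates of these elements. If $\T_{\geq\eps}$ lies in the interior of $X$ and $h_c(X,\eps)<h(X)$, then the action on $X$ is statistically convex-cocompact.

\begin{theorem}[Khan \cite{Khan}]\label{thm:khan}
For small $\eps$, the action of $\Gamma$ on $\T^-_\eps$ with its path metric is statistically convex-cocompact.
\end{theorem}

Khan asked whether the same is true of $(\T,d)$. Our main result gives a quantitative answer.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following hold for every $g\geq4$.
\begin{enumerate}[(i)]
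\item For all small $\eps$,
\[
3g-7\leq h_c(\T,\eps)\leq 3g-7+O_g\!\left(\frac{\log\log(1/\eps)}{\log(1/\eps)}\right).
\]
\item We have $h(\T)\leq 3g-6$, and
\[
h(\T)\geq 3g-7+
\begin{cases}
c/g^{2} & \text{if $g$ is odd,}\\
c/g^{3} & \text{if $g$ is even.}
\end{cases}
\]
\end{enumerate}
In particular, the action of $\MCG(\N_g)$ on $\T(\N_g)$ with the Teichm\"uller metric is statistically convex-cocompact.
\end{theorem}

By \cite[Theorem B]{Yang}, the number of orbit points in a Teichm\"uller ball of radius $R$ is therefore comparable to $e^{h(\T)R}$. The gap also survives any truncation of $\T$ that is made deep in the thin part.

\begin{theorem}\label{thm:subspace}
For $g\geq4$ and $\omega>0$ there are $0<\eps_0<\eps$ such that every subspace $X\supset\T_{\geq\eps_0}$ satisfies
\[
h_c(X,\eps)\leq 3g-7+\omega\qquad\text{and}\qquad h(X)\geq h(\T)-\omega .
\]
\end{theorem}

Taking $X=\T^-_{\eps'}$ with $\eps'\leq\eps_0$ gives a new proof of Theorem \ref{thm:khan} for $g\geq4$. For $g=3$ the whole group fixes a curve \cite{Gen}, and the argument of Section \ref{sec:proofs} shows that $h_c(\T,\eps)=h(\T)$.

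The constant $3g-7$ in part (i) is exact, but we do not expect part (ii) to be sharp. We have not been able to settle the following.

\begin{question}
Is $h(\T(\N_g))-(3g-7)$ bounded below by a positive constant independent of $g$?
\end{question}

\subsection*{Ideas behind the proofs}

\subsubsection*{The thin part}
We follow the scheme of Eskin and Mirzakhani \cite{EM}, as Khan does: discretize a path, and weight each position by its short curves. Khan observes that the associated random walk has no drift out of the region where a one-sided curve is short. We do not need any drift, because we count paths rather than estimate probabilities. A short one-sided curve has no twist parameter, and this alone lowers the exponent from $\Delta$ to $\Delta-1$.

\subsubsection*{Exchanging twists}
There is a curve $\gamma$ on $\N_g$ with orientable complement $\Sigma$, and its stabilizer already has growth rate $\Delta-1$. The usual way to beat the growth rate of a subgroup is to form a free product, as in \cite{DOP} and in Khan's entropy gap lemma. Each concatenation then costs an additive constant in distance, and hence a factor in the count that is at least exponential in $g$.

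To avoid this loss, we start with a mapping class of $\Sigma$ and look for places where it twists $K$ times about a curve next to $\gamma$. At any subset of these places we undo the twisting, and insert a much smaller twist about a curve that crosses $\gamma$. The first operation pays for the second. The resulting elements are told apart using the Behrstock inequality, in the manner of \cite{Man,CLM}. All constants in the exchange are independent of $g$.

\subsubsection*{Frequency of exchanges}
The gain in entropy is proportional to the frequency of such places along a typical Teichm\"uller geodesic of $\Sigma$. We bound this frequency from below by a slit-and-cylinder surgery of the kind used to compute Siegel--Veech constants \cite{EMZ,Gou}. The bound is a ratio of Masur--Veech volumes, which Aggarwal's theorem \cite{Agg} evaluates.

\section{Preliminaries}

Fix $g\geq4$ and write $\N=\N_g$. The letters $B,C,c$ denote positive \emph{absolute} constants, and $C,c$ may change from line to line. Constants implied by $\lesssim$, $\asymp$ and $O(1)$ may depend on $g$ and on fixed choices such as basepoints. A \emph{curve} is the isotopy class of a simple closed geodesic, and $T_\xi$ denotes a Dehn twist about a two-sided curve $\xi$. We will often use the bound
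\begin{equation}\label{eq:twist}
i(\alpha,T_\xi^t\beta)\leq i(\alpha,\beta)+|t|\,i(\alpha,\xi)\,i(\beta,\xi).
\end{equation}

\subsection{Extremal Length}

Let $S\to\N$ be the orientation double cover and $\iota$ its deck involution. Then $\T$ is the totally geodesic subspace of $\T(S)$ fixed by $\iota$, and $\Gamma$ acts through orientation-preserving lifts. Write $\wt\alpha$ for the full preimage of a multicurve $\alpha$. Let $L_x$ be the square root of extremal length on $x\in\T(S)$, and put $L_x(\alpha)=L_x(\wt\alpha)$. We use the following facts.
\begin{enumerate}
\item[(E1)] $e^{d(x,y)}=\sup_\nu L_y(\nu)/L_x(\nu)$ \cite{Ker}.
\item[(E2)] $i(\nu,\nu')\leq L_x(\nu)L_x(\nu')$ \cite{GM}.
\item[(E3)] For curves $a,b,\nu$ on $S$, we have $|t|\,i(a,b)\,i(a,\nu)\leq i(b,\nu)+i(T_a^tb,\nu)$ \cite[Proposition 3.4]{FM}.
\item[(E4)] Extremal and hyperbolic length are comparable for curves of bounded length \cite{Maskit}, and each $x\in\T$ has a pants decomposition $P$ of $\N$ whose curves satisfy $L_x\lesssim1$ \cite{BS}. A curve $b$ on $S$ is \emph{dual} to a component $a$ of $\wt P$ if it crosses $a$ minimally and misses the other components. For any such $b$, there is $t$ with $L_x(T_a^tb)\lesssim1/L_x(a)$ \cite[Theorem 4.2]{MinProd}.
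\end{enumerate}

\begin{lemma}\label{lem:distance}
If $\B^-$ and $\B^+$ are finite filling families of curves on $\N$, then
\[
e^{d(p,\varphi p)}\asymp\sum_{\alpha\in\B^-}\sum_{\beta\in\B^+}i(\alpha,\varphi\beta)\qquad(\varphi\in\Gamma).
\]
\end{lemma}

\begin{proof}
By (E1) and (E2), the sum is $\lesssim e^{d(p,\varphi p)}$. Conversely, compactness of the space of projective measured foliations gives $L_p(\nu)\asymp\sum_{\beta\in\B^\pm}i(\nu,\wt\beta)$ for either sign. Hence
\[
L_{\varphi p}(\nu)\asymp\sum_{\beta\in\B^+} i(\nu,\varphi\wt\beta)\leq L_p(\nu)\sum_{\beta\in\B^+} L_p(\varphi\beta)\lesssim L_p(\nu)\sum_{\alpha,\beta}i(\alpha,\varphi\beta),
\]
and (E1) finishes the proof.
\end{proof}

\subsection{Projections and Twisting}

A \emph{domain} will be either an annulus about a two-sided curve, or an essential four-holed sphere. Domains lift homeomorphically to $S$, so the subsurface projections of \cite{MM} are defined for them. As usual, $d_Z(\beta,\beta')$ is the diameter of the union of the two projections to $Z$. In a four-holed sphere, every essential arc is disjoint from exactly one essential curve. We record arcs and curves by the \emph{slope} of that curve, which is a vertex of the Farey graph $\mathbb Q\cup\{\infty\}$.

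There is an absolute integer $B\geq10$ with the following standard properties.
\begin{enumerate}
\item[(P1)] If the multicurves $\beta,\beta'$ meet $Z$ and $i(\beta,\beta')\leq2$, then $d_Z(\beta,\beta')\leq B$. Arcs or curves in a four-holed sphere that cross at most once have slopes at distance at most $B$.
\item[(P2)] (Behrstock inequality.) If $Z$ and $Z'$ overlap and $d_Z(\beta,\partial Z')>B$, then $\beta$ meets $Z'$ and $d_{Z'}(\beta,\partial Z)\leq B$.
\item[(P3)] If $\beta$ crosses $\xi$, then $\bigl|d_\xi(\beta,T_\xi^t\beta)-|t|\bigr|\leq B$. If $\xi'\neq\xi$ is disjoint from $\xi$, then $d_\xi(\beta,T_{\xi'}^t\beta)\leq B$ for all $t$.
\item[(P4)] If two curves meet a four-holed sphere with all slopes in $[0,1]$, then their distance in the annulus about the curve of slope $\infty$ is at most $B$.
\end{enumerate}
Property (P2) is due to Behrstock \cite{Beh}. Leininger's proof, given in \cite{Man}, shows that its constant does not depend on the surface. Approximating by curves, we may also use (P1) and (P2) for laminations that cross the boundaries of the domains.

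\begin{lemma}[Untwisting]\label{lem:untwist}
Suppose that the curves $\alpha$ and $\beta$ cross a two-sided curve $\xi$, and that $d_\xi(\alpha,T_\xi^t\beta)\leq r$. Then
\[
i(\alpha,T_\xi^t\beta)\leq i(\alpha,\beta)-(|t|-2r-C)\,i(\alpha,\xi)\,i(\beta,\xi).
\]
\end{lemma}

\begin{proof}
Realize the curves as geodesics in a hyperbolic metric, and let $A$ be the standard collar of $\xi$. In the annular cover, a geodesic crossing the core makes at most half a turn on each side outside $A$. So the signed number $u$ of crossings of a strand of $\alpha\cap A$ with a strand of $\beta\cap A$ equals the signed relative twisting of $\alpha$ and $\beta$, up to an absolute error.

Perform $T_\xi^t$ inside $A$ and straighten the strands, keeping their endpoints fixed. Nothing changes outside $A$, and the number of crossings of each pair of strands changes from $|u|$ to $|u+t|$. The hypothesis says that $|u+t|\leq r+C$, and so $|u|\geq|t|-r-C$. Summing over the $i(\alpha,\xi)\,i(\beta,\xi)$ pairs proves the lemma.
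\end{proof}

\subsection{The Curve with Orientable Complement}

Fix a curve $\gamma$ such that $\Sigma=\N\setminus\gamma$ is orientable, and view $\Sigma$ as a surface of genus $g'$ with $n$ punctures. If $g$ is odd, then $\gamma$ is one-sided and $n=1$. If $g$ is even, then $\gamma$ is two-sided and $n=2$. In both cases
\[
g=2g'+n,\qquad \dim\T(\Sigma)=6g'-6+2n=\Delta-n.
\]
We set $T_\gamma=1$ when $\gamma$ is one-sided. Let $H<\Gamma$ consist of the classes of homeomorphisms that are the identity near $\gamma$. It surjects onto the pure mapping class group $\Mod(\Sigma)$, with kernel $\langle T_\gamma\rangle$. Fix $x_0\in\T(\Sigma)$.

\begin{lemma}\label{lem:lift}
Every $f\in\Mod(\Sigma)$ has a lift $\hat f\in H$ such that, for all $t\in\mathbb Z$,
\[
d(p,T_\gamma^t\hat fp)\leq\max\{d(x_0,fx_0),\ \log(1+|t|)\}+O(1).
\]
\end{lemma}

\begin{proof}
We may replace $p$ by a point where $\gamma$ is very short. By Minsky's product region theorem \cite[Theorem 6.1]{MinProd}, the part of $\T(S)$ where $\wt\gamma$ is short is, up to additive error, the sup-product of two copies of $\T(\Sigma)$ and of one hyperbolic plane of curvature $-4$ for each component of $\wt\gamma$. In these planes, an element of $H$ changes only the twist coordinate. If $\gamma$ is one-sided, the change is bounded, because $\iota$ fixes both points and reverses the sign of twisting. If $\gamma$ is two-sided, choose the lift for which it is bounded. A further $t$ twists then give a displacement of $\log(1+|t|)+O(1)$.
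\end{proof}

\section{Paths in the Thin Part of $\T(\N_g)$}\label{sec:thin}

\begin{proposition}\label{prop:thin}
Let $M(R)$ be the number of $\varphi\in\Gamma$ for which some path of length at most $R$ in $\T\setminus\T_{\geq\eps}$ joins the $s$-ball about $p$ to the $s$-ball about $\varphi p$. For small $\eps$ and every $s$,
\[
\limsup_{R\to\infty}\frac{\log M(R)}{R}\leq\Delta-1+O_g\!\left(\frac{\log\log(1/\eps)}{\log(1/\eps)}\right).
\]
\end{proposition}

\subsection{Boxes}

For a pants decomposition $P$ of $\N$, let $P^+$ be the set of its two-sided curves, so that $\#P+\#P^+=\Delta$. For every $P$ and $\alpha\in P^+$, choose a component $a$ of $\wt\alpha$ and a curve $a^0$ dual to it.

\begin{definition}[Box]
A \emph{box} $\bx$ consists of a pants decomposition $P$, integers $m_\alpha\geq0$ for $\alpha\in P$, and integers $k_\alpha$ for $\alpha\in P^+$. Its dual curves and its weight are
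\[
\alpha^*=T_a^{\,4^{m_\alpha}k_\alpha}a^0,\qquad w(\bx)=\prod_{\alpha\in P^+}2^{m_\alpha}.
\]
A point $x\in\T$ \emph{lies in} $\bx$ if $A^{-1}2^{-m_\alpha}\leq L_x(\alpha)\leq A2^{-m_\alpha}$ for $\alpha\in P$, and $L_x(\alpha^*)\leq A2^{m_\alpha}$ for $\alpha\in P^+$.
\end{definition}

Here $A=A(g)$ is chosen so that every point lies in some box. This is possible by (E4), since $4^{m_\alpha}$ twists about $a$ change $L_x$ of a dual curve by $\lesssim4^{m_\alpha}L_x(a)\asymp2^{m_\alpha}$.

\begin{lemma}[One step]\label{lem:step}
Let $\tau$ be large and let $\bx$ be a box. Summing over the boxes $\bx'$ that contain a point within distance $\tau$ of a point of $\bx$, we have
\[
\sum_{\bx'}w(\bx')\lesssim\tau^\Delta e^{\Delta\tau}w(\bx).
\]
If some curve has $L_x\leq e^{-\tau}$ at some point $x$ of $\bx$, then $e^{\Delta\tau}$ can be replaced by $e^{(\Delta-1)\tau}$.
\end{lemma}

\begin{proof}
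For a multicurve $\nu$ on $S$, set
\[
|\nu|=\sum_{\alpha\in P}2^{m_\alpha}i(\nu,\wt\alpha)+\sum_{\alpha\in P^+}2^{-m_\alpha}\bigl(i(\nu,\alpha^*)+i(\nu,\iota\alpha^*)\bigr),
\]
and put $|\lambda|=|\wt\lambda|$ for $\lambda$ on $\N$. This quantity is $\iota$-invariant, additive over components, and positive on two-sided curves of $\N$. By (E1) and (E2), $|\nu|\lesssim e^\tau L_y(\nu)$ whenever $y$ is within $\tau$ of a point of $\bx$.

\emph{Step 1: boxes with a given pants decomposition.} Fix the pants decomposition $P'$ of $\bx'$. Each $m'_\beta$ takes $O(\tau)$ values. Indeed, if $\beta\in P$ then $m'_\beta=m_\beta+O(\tau)$. Otherwise $\beta$ crosses $P$, so $L_x(\beta)\gtrsim1$ on $\bx$ by (E2), and $m'_\beta=O(\tau)$.

Fix these integers too. Let $\beta\in P'^+$ have chosen lift $b$, and write $m=m'_\beta$. We have $|\beta|=2|b|\lesssim e^\tau2^{-m}$ and $|\beta^*|\lesssim e^\tau2^m$. If two values $k,k'$ of $k'_\beta$ occur, then (E3) gives $4^m|k-k'|\,|b|\lesssim e^\tau2^m$. So the number of values of $k'_\beta$ is
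\[
\lesssim1+e^\tau2^{-m}/|\beta|\lesssim e^\tau2^{-m}/|\beta|.
\]
The boxes with pants decomposition $P'$ therefore have total weight
\[
\lesssim\tau^\Delta\prod_{\beta\in P'^+}\frac{e^\tau}{|\beta|}.
\]
For a suitable $\Lambda\asymp e^\tau$, this product is at most a constant times the number of integral multicurves $\lambda$ with support exactly $P'$, with weight one on each one-sided curve, and with $|\lambda|\leq\Lambda$.

\emph{Step 2: counting multicurves.} It remains to count all integral multicurves $\lambda$ with $|\lambda|\leq\Lambda$ whose one-sided components have weight one. As in \cite{ABEM,EM}, we use Dehn--Thurston coordinates relative to $P$; see \cite{PP} for the non-orientable case. Such a $\lambda$ is determined by the numbers $i(\lambda,\alpha)$ for $\alpha\in P$, the twists $t_\alpha$ for $\alpha\in P^+$, and the set of one-sided curves of $P$ that it contains.

There are at most $1+\Lambda2^{-m_\alpha}$ values of $i(\lambda,\alpha)$. Measuring the twist from $\alpha^*$, we have $|t_\alpha|\lesssim i(\wt\lambda,\alpha^*)+i(\lambda,P)\lesssim\Lambda2^{m_\alpha}$. So the count is
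\[
\lesssim\prod_{\alpha\in P}(1+\Lambda2^{-m_\alpha})\prod_{\alpha\in P^+}\Lambda2^{m_\alpha}\lesssim\Lambda^\Delta w(\bx).
\]
Finally, a curve with $L_x\leq e^{-\tau}$ cannot cross $P$, so it belongs to $P$. Its factor $1+\Lambda2^{-m_\alpha}$ is then bounded, which saves one power of $\Lambda$.
\end{proof}

\subsection{Counting Paths}

\begin{lemma}\label{lem:finite}
Fix $s$. Only finitely many boxes meet the $s$-ball about $p$, and each box meets the $s$-ball about $\varphi p$ for a uniformly bounded number of $\varphi\in\Gamma$.
\end{lemma}

\begin{proof}
If $\bx$ meets the $s$-ball about $\varphi p$, then the $m_\alpha$ are bounded, and all the curves of $\wt P$ and all the $\alpha^*$ have bounded length on $\varphi p$. So $\varphi^{-1}$ carries this labelled collection of curves to one of finitely many collections.

Each such collection has finite stabilizer in $\Gamma$. Indeed, a finite index subgroup of the stabilizer consists of multitwists about $\wt P$ that commute with $\iota$. Since $\iota T_a\iota=T_{\iota a}^{-1}$, these have no twisting about lifts of one-sided curves. Fixing the curves $\alpha^*$ excludes the remaining twists.
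\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
By (E4), there is $\tau=\frac12\log(1/\eps)-O(1)$ such that every point outside $\T_{\geq\eps}$ has a curve with $L_x\leq e^{-\tau}$. Cut a path into $\lceil R/\tau\rceil$ pieces of length at most $\tau$, and choose a box containing each endpoint. Weights are at least $1$. So Lemma \ref{lem:finite} and repeated use of Lemma \ref{lem:step} bound $M(R)$ by a constant depending on $s$ times
\[
\bigl(A'\tau^\Delta e^{(\Delta-1)\tau}\bigr)^{\lceil R/\tau\rceil},
\]
where $A'$ depends only on $g$. This has growth rate $\Delta-1+O(\log\tau/\tau)$.
\end{proof}

\section{Exchanging Twists}\label{sec:exchange}

\subsection{The Local Model}\label{sec:model}

For $g\geq5$, let $\kappa\subset\Sigma$ be a curve cutting off a subsurface $Y$ of genus one that contains the punctures. For $g=4$, let $Y=\Sigma$. We choose a four-holed sphere $W\subset Y$, having each side of $\gamma$ as one of its holes, together with two disjoint arcs in it.
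\begin{itemize}
\item[-] If $g$ is odd, $W$ is $Y$ cut along a non-separating curve. The arcs run from $\gamma$ to itself, and they enclose two different holes of $W$.
\item[-] If $g$ is even, $W$ is the complement in $Y$ of a pair of pants bounded by $\kappa$ and two non-separating curves. (For $g=4$ it is the complement of a non-separating curve.) The arcs join the two sides of $\gamma$, and together they separate the other two holes.
\end{itemize}
Join the four ends across $\gamma$ so as to form a single simple closed curve $\eta$. It crosses $\gamma$ twice, so it is two-sided. It does not bound a M\"obius band, since the arcs are not parallel. The subsurface $V=W\cup\gamma$ is a regular neighbourhood of $\gamma\cup\eta$. We regard $\gamma$ as part of $\partial W$ when working in $\N$.

Fix an essential curve $\delta\subset W$ with $i(\delta,\eta)=2$. Choose slopes on $W$ so that $\delta=\infty$ and $T_\delta$ acts by adding $2$. Up to homeomorphism, all of these choices in $V$ depend only on the parity of $g$. Write $\sigma(\nu)$ for the set of slopes of $\nu\cap W$.

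\begin{lemma}\label{lem:local}
If a curve $\nu$ meets $W$ and $\sigma(\nu)\subset[0,1]$, then
\[
i(\nu,\gamma)\leq i(\nu,\delta),\qquad i(\nu,\eta)\leq C\,i(\nu,\delta)+C\,d_\gamma(\nu,\eta)\,i(\nu,\gamma).
\]
The last term is omitted if $\gamma$ is one-sided or disjoint from $\nu$.
\end{lemma}

\begin{proof}
Use geodesic representatives in a hyperbolic metric whose restriction to $V$ depends only on the parity of $g$. A component of $\nu\cap W$ of slope $a/b\in[0,1]$ crosses $\delta$ at least $b\geq1$ times. There are at least $i(\nu,\gamma)$ components, which gives the first inequality.

Outside the collars of $\partial W$, such a component has length at most $Cb$, so it meets $\eta$ at most $Cb$ times there. The only one of these collars that $\eta$ enters is that of $\gamma$. If it is an annulus, each strand of $\nu$ meets $\eta$ at most $C(1+d_\gamma(\nu,\eta))$ times in it, as in the proof of Lemma \ref{lem:untwist}. If it is a M\"obius band, simple arcs cannot twist in it, and each strand meets $\eta$ at most $C$ times.
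\end{proof}

Fix a rational $a^-\in(0,1)$ at Farey distance at least $20B$ from $\infty$. Let $K$ be a large integer and $\theta\in(0,1)$ a small number. Both are absolute, and will be chosen in Lemma \ref{lem:length}. No constant $C$ in this section depends on them. Put
\[
a^+=a^-+2K,\qquad E=T_\eta^{10B}\,T_\delta^{-K}\in\Gamma.
\]
We call $E$ the \emph{exchange}.

A set of slopes is \emph{$r$-close} to $a$ if it is non-empty and lies in the Farey ball of radius $r$ about $a$. Any Farey path leaving $(0,1)$ passes through $0$ or $1$. Hence a set that is $4B$-close to $a^-$ lies in $(0,1)$, and $a^+$ is at distance at least $20B$ from $a^-$. By (P1), $\sigma(\eta)$ is $B$-close to $\infty$.

\begin{definition}[Chain]
Given $f_0=1,f_1,\dots,f_{m+1}\in\Mod(\Sigma)$, write $W_j=f_jW$ and $\delta_j=f_j\delta$, and let $\sigma_j$ be the slope on $W_j$ transported by $f_j$. The sequence is a \emph{chain of length $m$ ending at $f_{m+1}$} if for all $i<j$,
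\begin{enumerate}[(i)]
\item $W_i$ and $W_j$ overlap;
\item $\sigma_i(\partial W_j)$ is $3B$-close to $a^+$, and $\sigma_j(\partial W_i)$ is $3B$-close to $a^-$.
\end{enumerate}
\end{definition}

The rest of this section proves the following.

\begin{proposition}\label{prop:exchange}
There is an absolute constant $z>0$ with the following property. Let $\mathcal F\subset\Mod(\Sigma)$ be a set of elements $f$ with $d(x_0,fx_0)\leq R$, each of which ends a chain of length $m$. Then
\[
\#\{\varphi\in\Gamma:d(p,\varphi p)\leq R+O(1)\}\gtrsim\#\mathcal F\cdot e^{(n-1)R}\,(1+z)^m .
\]
\end{proposition}

\subsection{Construction of New Mapping Classes}

We first fix a way of measuring length. Plumb together a row of $g$ bands, the first a M\"obius band and the others annuli. The mod $2$ intersection form is non-degenerate, so the result is $\N$ minus a disc. The cores of the bands form a filling family of curves that pairwise meet at most once.

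The group $\Gamma$ contains pseudo-Anosov elements \cite{Pen}. After applying a high power of one, every curve of the family crosses $\gamma$. The pure mapping class group of $W$ moves any slope to within distance one of any other. By (P1), we can therefore fix two translates $\B^-$ and $\B^+$ of the family, all of whose curves cross $\gamma$ and have slopes $2B$-close to $a^-$ and to $a^+$ respectively. For a curve $\nu$ and for $\varphi\in\Gamma$, put
\[
\|\nu\|=\sum_{\alpha\in\B^-}i(\alpha,\nu),\qquad\|\varphi\|=\sum_{\beta\in\B^+}\|\varphi\beta\|.
\]
Let $\beta_0\subset W$ be the closed curve of slope $a^+$.

For each $f\in\mathcal F$, choose one chain of length $m$ ending at $f$, and lift its elements to $\hat f_j\in H$. Put $\hat f=\hat f_{m+1}$, $\eta_j=\hat f_j\eta$ and $E_j=\hat f_jE\hat f_j^{-1}$. When $g$ is even, we choose the lifts so that
\begin{equation}\label{eq:normal}
d_\gamma(\alpha,\eta_j)\leq C,\qquad d_\gamma(\alpha,\hat f\beta)\leq C\qquad(\alpha\in\B^-,\ \beta\in\B^+,\ 1\leq j\leq m).
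\end{equation}
This is possible because each family has diameter at most $B$ in the annulus about $\gamma$. By Lemma \ref{lem:untwist}, $\|\hat f\|$ exceeds the norm of any other lift of $f$ by at most $O(1)$. So in both parities, Lemmas \ref{lem:distance} and \ref{lem:lift} give
\begin{equation}\label{eq:fnorm}
\|\hat f\|\lesssim e^R.
\end{equation}
Set $\ell_j=\|\delta_j\|$ for $1\leq j\leq m$, and set $\ell_0=1$ and $\ell_{m+1}=e^R$.

\begin{definition}[Pattern]
A \emph{pattern of rank $r$} consists of an element $f\in\mathcal F$, indices $0=j_0<j_1<\dots<j_r<j_{r+1}=m+1$, and integers $t_0,\dots,t_r$. For odd $g$ we require $t_k=0$, and for even $g$ we require
\[
0\leq t_k\leq\theta\,\ell_{j_{k+1}}/\ell_{j_k}.
\]
The mapping class $\Phi$ of the pattern is defined by
\[
\Psi_{r+1}=\hat f,\qquad\Psi_k=E_{j_k}T_\gamma^{t_k}\Psi_{k+1}\quad(1\leq k\leq r),\qquad\Phi=T_\gamma^{t_0}\Psi_1.
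\]
\end{definition}

In the next three lemmas, given $1\leq k\leq r$ and a curve $\beta$, we use the notation
\begin{equation}\label{eq:nu}
j=j_k,\qquad\nu=\Psi_{k+1}\beta,\qquad\nu'=T_\gamma^{t_k}T_{\delta_j}^{-K}\nu,\qquad\nu''=T_{\eta_j}^{10B}\nu'=\Psi_k\beta.
\end{equation}

\begin{lemma}\label{lem:position}
Let $\alpha\in\B^-$ and $\beta\in\B^+\cup\{\beta_0\}$.
\begin{enumerate}[(i)]
\item For $i\geq1$, $\sigma_i(\alpha)$ is $4B$-close to $a^-$.
\item For $1\leq k\leq r+1$ and $i<j_k$, $\sigma_i(\Psi_k\beta)$ is $4B$-close to $a^+$.
\item For $1\leq k\leq r$, $\sigma_j(\nu')$ is $4B$-close to $a^-$, and $d_{\eta_j}(\nu'',\gamma)\geq8B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_{W_0}(\alpha,\partial W_i)>B$, so $d_{W_i}(\alpha,\partial W_0)\leq B$ by (P2). This gives (i). In the same way, (P2) shows the following.
\begin{itemize}
\item[$(*)$] If a curve has a slope in $W_l$ at distance more than $5B$ from $a^-$, then its slopes in $W_i$ are $4B$-close to $a^+$ for every $i<l$.
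\end{itemize}
We prove (ii) and (iii) by downward induction on $k$. For $k=r+1$, apply $(*)$ to $\sigma_{m+1}(\hat f\beta)=\sigma(\beta)$.

Now let $k\leq r$. By induction, $\sigma_j(\nu)$ is $4B$-close to $a^+$, so $\sigma_j(\nu')=\sigma_j(\nu)-2K$ is $4B$-close to $a^-$. Thus $d_{W_j}(\nu',\eta_j)>B$. The domains $W_j$ and $\eta_j$ overlap, so $\nu'$ crosses $\eta_j$ and $d_{\eta_j}(\nu',\gamma)\leq B$. By (P3), $d_{\eta_j}(\nu'',\gamma)\geq8B$, which proves (iii). A second use of (P2) gives $d_{W_j}(\nu'',\eta_j)\leq B$. So $\sigma_j(\nu'')$ is $2B$-close to $\infty$, and $(*)$ gives (ii).
\end{proof}

\subsection{The Length Estimate}

\begin{lemma}\label{lem:length}
For suitable absolute constants $K$ and $\theta$, every pattern satisfies $\|\Phi\|\lesssim e^R$. The implied constant does not depend on the rank.
\end{lemma}

\begin{proof}
For $1\leq k\leq r+1$, put
\[
y_k=\sum_{\beta\in\B^+}i(\Psi_k\beta,\gamma),\qquad\mathcal E_k=\|\Psi_k\|+\ell_{j_k}y_k.
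\]
We claim that $\mathcal E_k\leq\mathcal E_{k+1}$ for $k\leq r$. Use the notation \eqref{eq:nu}, with all sums taken over $\beta\in\B^+$, and put
\[
I=\ell_j\sum i(\nu,\delta_j),\qquad J=\ell_{j_{k+1}}y_{k+1}.
\]
The restriction on $t_k$ gives $t_k\ell_jy_{k+1}\leq\theta J$. Note that $\nu$ and $\nu'$ have the same intersection numbers with $\delta_j$ and with $\gamma$. Lemmas \ref{lem:position} and \ref{lem:local}, together with \eqref{eq:normal}, give
\begin{equation}\label{eq:sizes}
\|\gamma\|\leq\ell_j,\qquad\|\eta_j\|\leq C\ell_j,\qquad\ell_jy_{k+1}\leq I.
\end{equation}

\emph{The saving.} Each $\alpha\in\B^-$ and each $T_{\delta_j}^{-K}\nu$ has its slopes in $W_j$ inside $[0,1]$. By (P4), Lemma \ref{lem:untwist} applies to the twist $T_{\delta_j}^{-K}$ with distance bound $B$. Using \eqref{eq:twist} for the twist about $\gamma$, we get
\begin{equation}\label{eq:saving}
\sum\|\nu'\|\leq\|\Psi_{k+1}\|-(K-C)I+\theta J.
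\end{equation}

\emph{The cost.} Suppose first that $g$ is even. We check that $\nu$ crosses $\gamma$ and $d_\gamma(\nu,\eta_j)\leq C$. For $k=r$ this is \eqref{eq:normal}. For $k<r$, Lemma \ref{lem:position}(iii) and (P2) give $d_\gamma(\nu,\eta_{j_{k+1}})\leq B$, and again \eqref{eq:normal} applies. By (P3), $d_\gamma(\nu',\eta_j)\leq C+t_k$.

In either parity, Lemma \ref{lem:local} and \eqref{eq:sizes} now give
\[
\ell_j\sum i(\nu',\eta_j)\leq C(I+\theta J).
\]
Applying \eqref{eq:twist} to $T_{\eta_j}^{10B}$ and using \eqref{eq:sizes}, we obtain
\[
\|\Psi_k\|\leq\sum\|\nu'\|+C(I+\theta J),\qquad\ell_jy_k\leq C(I+\theta J).
\]

Adding these to \eqref{eq:saving} gives
\[
\mathcal E_k\leq\|\Psi_{k+1}\|-(K-C_0)I+C_0\theta J,
\]
where $C_0>1$ is absolute and does not depend on $K$ or $\theta$. Choosing $K\geq C_0$ and $\theta=1/C_0$ proves the claim.

Finally, $\hat f$ fixes $\gamma$, so $y_{r+1}=O(1)$, and $\mathcal E_{r+1}\lesssim e^R$ by \eqref{eq:fnorm}. Since $t_0\leq\ell_{j_1}$,
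\[
\|\Phi\|\leq\|\Psi_1\|+t_0\|\gamma\|y_1\lesssim\mathcal E_1\leq\mathcal E_{r+1}\lesssim e^R.\qedhere
\]
\end{proof}

\subsection{Recovering the Pattern}

\begin{lemma}\label{lem:decode}
A given $\Phi\in\Gamma$ comes from at most $16^r$ patterns of rank $r$.
\end{lemma}

\begin{proof}
Call a two-sided curve $\zeta$ \emph{visible} for $\Theta\in\Gamma$ if $i(\zeta,\gamma)=2$ and $d_\zeta(\Theta\beta_0,\gamma)\geq8B$. We claim that for $1\leq k\leq r$, the only curve visible for $\Psi_k$ is $\eta_{j_k}$.

Use \eqref{eq:nu} with $\beta=\beta_0$. The curve $\eta_j$ is visible by Lemma \ref{lem:position}(iii). Suppose that $\zeta\neq\eta_j$ is also visible.
\begin{itemize}
\item[-] If $\zeta$ crosses $\eta_j$, then (P1) gives $d_\zeta(\gamma,\eta_j)\leq B$ and $d_{\eta_j}(\gamma,\zeta)\leq B$. So both $d_\zeta(\nu'',\eta_j)$ and $d_{\eta_j}(\nu'',\zeta)$ are at least $7B$. This contradicts (P2).
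\item[-] Suppose that $\zeta$ is disjoint from $\eta_j$. It crosses $\gamma$, so it overlaps $W_j$, and $\sigma_j(\zeta)$ is $2B$-close to $\infty$ by (P1). Then $d_{W_j}(\nu',\zeta)>B$, and (P2) gives $d_\zeta(\nu',\gamma)\leq B$. By (P3), $d_\zeta(\nu'',\gamma)\leq2B$, which is again a contradiction.
\end{itemize}
This proves the claim. It follows that the only curve visible for $\Theta=T_\gamma^t\Psi_k$ is $\psi\eta$, where $\psi=T_\gamma^t\hat f_{j_k}\in H$.

So $\Theta$ determines $\psi$ up to right multiplication by an element fixing both $\gamma$ and $\eta$. Such an element acts on the embedded graph $\gamma\cup\eta$, which has two vertices of valence four. There are $16$ choices of a half-edge together with one of its sides, and the image of one of them determines the action on $V$ up to isotopy. Since $E$ is a product of twists in $V$, there are at most $16$ possibilities for $\psi E\psi^{-1}$. For the correct one,
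\[
(\psi E\psi^{-1})^{-1}\Theta=T_\gamma^{t+t_k}\Psi_{k+1}.
\]

Start from $\Theta=\Phi$ and repeat this $r$ times. Up to $16^r$ choices, we recover the curves $\zeta_k=T_\gamma^{t_0+\dots+t_{k-1}}\eta_{j_k}$ and the element $T_\gamma^{t_0+\dots+t_r}\hat f$ of $H$. This element determines $f$, and hence the chosen chain and lifts. Cutting a regular neighbourhood of $\gamma\cup\zeta_k$ along $\gamma$ gives $W_{j_k}$, which determines $j_k$. For even $g$, the group $\langle T_\gamma\rangle$ acts freely on the curves crossing $\gamma$, so all the partial sums $t_0+\dots+t_k$ are determined as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exchange}]
An interval $[0,x]$ contains at least $x$ integers. For even $g$, the product of the ratios $\ell_{j_{k+1}}/\ell_{j_k}$ telescopes to $e^R$. So in both parities, each $f$ and each choice of $r$ indices give at least $\theta^{r+1}e^{(n-1)R}$ patterns.

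Give a pattern of rank $r$ the weight $32^{-r}$. The total weight is at least
\[
\#\mathcal F\cdot\theta\,e^{(n-1)R}\sum_{r=0}^m\binom mr\left(\frac{\theta}{32}\right)^r=\#\mathcal F\cdot\theta\,e^{(n-1)R}\left(1+\frac\theta{32}\right)^m.
\]
By Lemma \ref{lem:decode}, each $\Phi$ receives weight at most $\sum_r2^{-r}=2$. By Lemmas \ref{lem:length} and \ref{lem:distance}, each $\Phi$ satisfies $d(p,\Phi p)\leq R+O(1)$. So we can take $z=\theta/32$.
\end{proof}

\section{Frequency of Exchanges}\label{sec:frequency}

We now work entirely on the orientable surface $\Sigma$, and show that it has many long chains.

\begin{proposition}\label{prop:chains}
There is $u\geq c\,g^{-1-n}$ with the following property. For all large integers $R$, there are $\gtrsim e^{(\Delta-n)R}$ elements $f\in\Mod(\Sigma)$ that satisfy $d(x_0,fx_0)\leq R+O(1)$ and end a chain of length $\lceil uR\rceil$.
\end{proposition}

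We identify a marked quadratic differential on $\Sigma$, with at most simple poles at the punctures, with its pair $(\alpha,\lambda)$ of horizontal and vertical foliations \cite{GM}. The Teichm\"uller flow is $\phi_t(\alpha,\lambda)=(e^{-t}\alpha,e^t\lambda)$. The Masur--Veech measure is a multiple of the product of the two Thurston measures. On each level set of the area in moduli space, it induces a finite measure for which $\phi_t$ is mixing \cite{Masur,Veech}.

We normalize the measure so that the surfaces tiled by unit squares, with singularities at vertices, have covolume one in period coordinates. Let $b_{k,l}$ be the measure of the set of differentials of area at most one, in genus $k$ with $l$ labelled poles and unlabelled zeros. In terms of the volume $\operatorname{Vol}\mathcal Q_{k,l}$ defined in \cite[\S1.2]{DGZZ},
\[
b_{k,l}=\frac{\operatorname{Vol}\mathcal Q_{k,l}}{2^{6k-5+2l}\,(6k-6+2l)\,(4k-4+l)!}.
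\]

\begin{theorem}[Aggarwal {\cite[Theorem 1.7]{Agg}}]
For fixed $l$, as $k\to\infty$,
\[
\operatorname{Vol}\mathcal Q_{k,l}\sim\frac{2^{l+2}}{\pi}\left(\frac83\right)^{4k-4+l}.
\]
\end{theorem}

Comparing the factorials, we get for $g'\geq3$ that
\begin{equation}\label{eq:ratio}
b_{g'-1,1}\geq c\,g^{n+3}\,b_{g',n}.
\end{equation}

\subsection{Good Differentials}

\begin{definition}[Good differential]
Given $\rho>0$, a marked differential $(\alpha,\lambda)$ is \emph{good} if both foliations cross $\partial W$, the set $\sigma(\alpha)$ is $2B$-close to $a^-$, the set $\sigma(\lambda)$ is $2B$-close to $a^+$, and
\[
\rho<i(\lambda,\partial W)<e\rho.
\]
Here a curve that bounds $W$ on both sides is counted twice.
\end{definition}

\begin{lemma}\label{lem:good}
There are $\rho>0$ and a level set of the area in which the differentials admitting a good marking have proportion at least $c\,g^{-1-n}$.
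\end{lemma}

\begin{proof}
Having an arc in $W$ whose slope is within distance one of $a^-$ is a non-empty open condition on a foliation, and likewise for $a^+$. By (P1), the good differentials therefore contain a non-empty open set for some $\rho$. This proves the lemma for any finite set of genera, so we may assume that $g$ is large.

\emph{The surgery.} Pinching $\kappa$ splits $\Sigma$ into a surface $\Sigma_1$ of genus $g'-1$ with one puncture, and a torus $\Sigma_2$ with $n+1$ punctures. Take differentials $q_1,q_2$ in the principal strata of these surfaces, and take $v,w\in\mathbb C$ with $\operatorname{Im}(w/v)>2$.

On each $q_i$, cut a slit with holonomy $\pm v$, starting at the pole that corresponds to $\kappa$. The cone angle there is $\pi$, so this slit is unique. It is a segment of a leaf of the foliation in direction $v$, so it is embedded unless it hits a singularity. That happens only for a null set of parameters. Each slit opens into a boundary circle of length $2|v|$, with a single corner at the tip.

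Join the two circles by a flat cylinder with circumference vector $2v$, in which $w$ joins the two tips. The tips become simple zeros, and we obtain a differential $q=(\alpha,\lambda)$ in the principal stratum of $\Sigma$. The cylinder has core $\kappa$ and modulus greater than one.

\emph{Choice of the local parameters.} Choose $q_2=(\alpha_2,\lambda_2)$ so that $\alpha_2$ and $\lambda_2$ have arcs in $W$ with slopes within distance one of $a^-$ and $a^+$ respectively. Take $v$ neither horizontal nor vertical. Then $\kappa$ is transverse to both foliations of $q$. Their intersection numbers with closed curves in $Y$ can therefore be computed inside $Y$, and they depend only on $(q_2,v)$, and do so continuously.

For a closed curve $\xi\subset Y$, we have $i(\alpha,\xi)\to i(\alpha_2,\xi)$ as $v\to0$. Indeed, collapsing the cylinder along the leaves gives $i(\alpha,\xi)\geq i(\alpha_2,\xi)$, while a nearly optimal representative of $\xi$ on $q_2$ misses a short slit. The same holds for $\lambda$.

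The weighted arcs that a foliation induces on $W$ depend continuously on finitely many of these numbers. So the two chosen arcs persist when $v$ is small. By (P1), there are $\rho>0$ and a precompact open set $\mathcal O$ of triples $(q_2,v,w)$ such that $q$ is good for all parameters in $\mathcal O$, whatever $q_1$ is.

The set $\mathcal O$ depends only on the parity of $g$. In particular, its measure is an absolute constant, and the surgery adds at most an absolute constant $A_0$ to the area of $q_1$.

\emph{The measure of the image.} The surgery is a local isomorphism, linear in period coordinates, between spaces of complex dimension
\[
(6g'-10)+(2n+2)+2=6g'-6+2n.
\]
If $q_1,q_2$ are tiled by unit squares and $v,w\in\mathbb Z[i]$, then $q$ is tiled by unit squares. So the Jacobian is at least one.

The multiplicity of the surgery, as a map to moduli space, is bounded by an absolute constant. To see this, note that for $g'\geq3$, any two distinct curves of the topological type of $\kappa$ intersect. By (E2), at most one of them is the core of a cylinder of modulus greater than one. Removing this maximal cylinder and closing the slits recovers $q_1$, and it recovers the point of $\mathcal O$ up to boundedly many choices.

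Put $D=6g'-6+2n$ and $D_1=6g'-10=D-2n-4$. Among the differentials of area at most $D$, those admitting a good marking have proportion at least
\[
c\,\frac{b_{g'-1,1}\,(D-A_0)^{D_1}}{b_{g',n}\,D^{D}}\geq c\,g^{n+3}\,D^{-2n-4}\left(1-\frac{A_0}{D}\right)^{D}\geq c\,g^{-1-n},
\]
by \eqref{eq:ratio}. This proportion is an average of the proportions in the level sets of the area, so one of the level sets satisfies the same bound.
\end{proof}

\subsection{From Geodesics to Chains}

\begin{lemma}\label{lem:chain}
Let $q=(\alpha,\lambda)$, and let $0=s_0<s_1<\dots<s_{m+1}$ be integers. Suppose that $f_j\in\Mod(\Sigma)$, that $f_0=1$, and that each $f_j^{-1}\phi_{s_j}q$ is good. Then $(f_j)$ is a chain.
\end{lemma}

\begin{proof}
Let $l<j$. Since $i(\lambda,\partial W_j)$ lies in the interval $e^{-s_j}(\rho,e\rho)$, we have
\begin{equation}\label{eq:decreasing}
i(\lambda,\partial W_j)<i(\lambda,\partial W_l).
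\end{equation}
In particular $W_l\neq W_j$. Distinct four-holed spheres are not nested, and these two are not disjoint because both contain the punctures. So they overlap.

Suppose that a component of $\partial W_j\cap W_l$ has $\sigma_l$-slope at distance more than $3B$ from $a^+$. By (P1), it crosses every arc of $\lambda\cap W_l$ at least twice. These arcs have total weight $\frac12i(\lambda,\partial W_l)$, which contradicts \eqref{eq:decreasing}. So $\sigma_l(\partial W_j)$ is $3B$-close to $a^+$.

It follows that $d_{W_l}(\alpha,\partial W_j)>B$. By (P2), $d_{W_j}(\alpha,\partial W_l)\leq B$, and so $\sigma_j(\partial W_l)$ is $3B$-close to $a^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chains}]
In the level set given by Lemma \ref{lem:good}, choose a compact set $U$ of good marked differentials whose image in moduli space has proportion $2u\geq c\,g^{-1-n}$.

Let $U_R$ be the set of $q\in U$ such that $\phi_sq\in\Mod(\Sigma)\,U$ both for $s=R$ and for at least $uR$ integers $s\in(0,R)$. By mixing and the ergodic theorem for $\phi_1$, the measure of $U_R$ is bounded below for large $R$. If $q\in U_R$ and $\phi_Rq\in fU$, then $d(x_0,fx_0)\leq R+O(1)$ because $U$ is compact. By Lemma \ref{lem:chain}, $f$ ends a chain of length $\lceil uR\rceil$.

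It remains to bound the measure that a single $f$ accounts for. There is a compact set $\mathcal K$ of measured foliations such that every $q\in U\cap\phi_{-R}fU$ has $\alpha\in\mathcal K$ and $\lambda\in e^{-R}f\mathcal K$. The Thurston measure is invariant under $f$ and homogeneous of degree $\Delta-n$. Thickening the level set by scaling $\alpha$, we see that $U\cap\phi_{-R}fU$ has measure $\lesssim e^{-(\Delta-n)R}$. So $\gtrsim e^{(\Delta-n)R}$ different elements $f$ occur.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:subspace}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The upper bound follows from Proposition \ref{prop:thin}.

For the lower bound we use a theorem of Lenzhen and Rafi \cite{LR}: along a Teichm\"uller geodesic segment, the extremal length of a curve is at most a constant, depending on the surface, times the larger of its values at the endpoints. Choose $x\in\T$ at which $\gamma$ is sufficiently short. Then for every $\varphi$ fixing $\gamma$, the segment $[x,\varphi x]$ misses $\T_{\geq\eps}$. Thus all of $H$ is $(\eps,s)$-concave for $s>d(p,x)$.

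By Proposition \ref{prop:chains} (or by \cite{ABEM}), $\Mod(\Sigma)$ has growth rate at least $\Delta-n$ on $\T(\Sigma)$. Lemma \ref{lem:lift}, applied with $|t|\leq e^R$, shows that $H$ has growth rate at least $(\Delta-n)+(n-1)=3g-7$.

(ii) Lemma \ref{lem:finite} and the first bound of Lemma \ref{lem:step}, with $\tau=R$, give $h(\T)\leq\Delta$. Applying Proposition \ref{prop:exchange} to the elements supplied by Proposition \ref{prop:chains} gives
\[
h(\T)\geq(\Delta-n)+(n-1)+u\log(1+z)\geq3g-7+c\,g^{-1-n}.
\]
Since $n=1$ for odd $g$ and $n=2$ for even $g$, this is the stated bound. Together with (i), it gives $h_c(\T,\eps)<h(\T)$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subspace}]
A $d_X$-geodesic is a path in $\T$ of the same length, and $d\leq d_X$. Proposition \ref{prop:thin} allows arbitrary paths, so it gives an $\eps$ with $h_c(X,\eps)\leq3g-7+\omega$ for every subspace $X$.

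Pseudo-Anosov elements are contracting for $d$ \cite{MinQuasi}. For a proper non-elementary action with a contracting element, Yang \cite[Theorem A and its corollary]{Yang} constructs free sub-semigroups with quasi-convex orbits, whose growth rates approach that of the group. Choose one, $\Gamma'\subset\Gamma$, with growth rate at least $h(\T)-\omega$.

The segments $[p,\varphi p]$ with $\varphi\in\Gamma'$ stay within bounded distance of $\Gamma p$, so they lie in $\T_{\geq\eps_0}$ for some $\eps_0<\eps$. If $X\supset\T_{\geq\eps_0}$, then $d_X(p,\varphi p)=d(p,\varphi p)$ for all $\varphi\in\Gamma'$. Hence $h(X)\geq h(\T)-\omega$.
\end{proof}

\end{document}
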